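# Shadow prices exist generically, and properly maximal claims are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under proportional transaction costs, an optimal or maximal claim need not be supported by a consistent price system. We show that this failure is exceptional. In every locally bounded multi-asset market satisfying the standard no-arbitrage assumptions, a shadow price exists for every investor whose marginal utility grows fast enough at zero wealth. For a fixed utility that is logarithmic or bounded above, a shadow price exists for a dense $G_\delta$ set of beliefs. The same statements hold for the optimal martingale measure in frictionless markets. We also prove that properly maximal claims are dense in the maximal claims, without randomization, in discrete and in continuous time. This settles the two questions left open by Jacka and Berkaoui.

## 1. Introduction

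When is an efficient claim supported by frictionless prices? Under transaction costs this question has two standard forms.

**Maximal claims.** Jacka and Berkaoui [JB] showed that a maximal attainable claim need not be priced at zero by any consistent price system. They call a claim that is so priced *properly maximal*. In the spirit of Arrow, Barankin and Blackwell [ABB], they asked whether such claims are dense among the maximal ones.

They proved this in discrete time after enlarging the probability space [JB, Theorem 4.11]. They could not remove the enlargement [JB, §6], and they note that their method does not extend to continuous time [JB, §1]. Kardaras [K15] later proved a density theorem for convex subsets of $L^0_+$. His supporting functionals are deflators, which need not be price systems.

**Optimal claims.** A *shadow price* is a frictionless price inside the bid–ask spread that gives the same optimal strategy and payoff as the market with costs. Cvitanić and Karatzas [CK] obtained one by assuming that the dual optimizer exists and is a martingale. For utilities on $(0,\infty)$, existence is known:

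- on finite probability spaces [KM], and in discrete time under nondegeneracy conditions [RS];
- when short selling is forbidden [L, BCKM];
- for one risky asset with a continuous price that satisfies "no unbounded profit with bounded risk" [CSY] or "two-way crossing" [CPSY].

For one general càdlàg asset there is a substitute in a weaker sense [CzS]. Counterexamples to existence appear in [BCKM, CMS, CSY].

Even without frictions, the dual optimizer need not be a martingale measure [KS99]. Kramkov and Weston [KW] describe this as a longstanding problem. They prove the martingale property under a Muckenhoupt condition and a restriction on jumps. Kabanov, Kardaras and Song [KKS] assume only that there is no arbitrage of the first kind. They show that the logarithmic dual optimizer becomes a *local* martingale after an arbitrarily small change of measure.

**What is new.** We allow any number of assets, short sales, jumps, random costs and non-semimartingale prices.

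- Theorem A gives shadow prices for all investors who are sufficiently averse to ruin, with the market and the probability measure unchanged.
- Theorem B gives shadow prices for a fixed utility and generic beliefs.
- Theorem C solves the density problem of [JB] without randomization, and in continuous time.

In Theorems A and B the dual optimizer is a true probability measure, and both theorems are new even without frictions. All three results come from one dual attainment theorem (Theorem 4). Its key ingredient is a finiteness property of arbitrary families of probability densities (Lemma 2).

Theorems A and B do not decide existence for a prescribed power utility under a prescribed measure. Section 8 shows that existence can fail for every prescribed utility.

## 2. Setting and results

### The market

We work on $(\Omega,\mathcal F,(\mathcal F_t),P)$ with $\mathcal F=\mathcal F_T$. There are $d$ assets and an adapted bid–ask process $(\pi^{ij}_t)$ with $\pi^{ij}>0$, $\pi^{ii}=1$ and $\pi^{ij}\le\pi^{ik}\pi^{kj}$. The solvency cone $K_t$ is generated by the vectors $e_i$ and $\pi^{ij}_te_i-e_j$. (This is $-K_t$ in [JB].) Its dual cone is
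$$K_t^*=\{z\in\mathbb R^d_+ : z^j\le \pi_t^{ij}z^i\text{ for all }i,j\}.$$
Nonzero elements of $K_t^*$ have strictly positive coordinates. We write $\mathbf 1=(1,\dots,1)$ and $|z|=\sum_i|z^i|$.

Let $\mathcal Z$ be the cone of (càdlàg) martingales $Z$ with $Z_t\in K_t^*$ for all $t$. Such a $Z$ is a *consistent price system* (CPS) if $Z_T\ne0$ a.s. A claim $X$ is *bounded below* if $X+a\mathbf 1\in K_T$ for some constant $a$. We treat the two standard models.

**(D) Discrete time**, as in [JB]. The cone of claims attainable from zero is $\mathcal A=\sum_{t=0}^T L^0(-K_t;\mathcal F_t)$. It is assumed to be closed in probability and to satisfy $\mathcal A\cap L^0(\mathbb R^d_+)=\{0\}$.

**(C) Continuous time**, as in Campi and Schachermayer [CS]; see also [CO, §2.1]. The filtration satisfies the usual conditions, $\mathcal F_0$ is trivial, $\pi$ is càdlàg, $\mathcal F_{T-}=\mathcal F_T$ and $\pi_{T-}=\pi_T$. A strictly consistent price system is assumed to exist. The cone $\mathcal A$ consists of the claims $X$ that are bounded below and satisfy $\varphi_T-X\in K_T$ for some admissible self-financing $\varphi$ starting from $0$.

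We use the following known facts.

**(F1)** In (D), for every finite random variable $N\ge1$ there is a CPS with $N|Z_T|$ bounded. If $X\in\mathcal A$, $Z$ is a CPS and $(Z_T\cdot X)^-\in L^1$, then $E[Z_T\cdot X]\le0$. See [JBW], as quoted in [JB, §2.3].

**(F2)** In (C), a claim $X$ that is bounded below belongs to $\mathcal A$ if and only if $E[Z_T\cdot X]\le 0$ for every CPS [CS, Theorem 4.1].

**(F3)** Let $\varphi$ be a self-financing strategy starting from $v\in\mathbb R^d$, admissible in case (C), with $\varphi_T\in K_T$. Then $Z_t\cdot\varphi_t\ge0$ for all $Z\in\mathcal Z$. Moreover, for every semimartingale $S$ with $S_t\in K_t^*$,
$$S_t\cdot\varphi_t\le S_0\cdot v+\int_0^t\varphi\,dS .$$

In (C), fact (F3) is [CS, Lemma 2.8] and its proof; see also [BCKM, §3]. One passes from strictly consistent systems to all of $\mathcal Z$ by adding a small multiple of a strictly consistent one. In (D) the integral means $\sum_{s\le t}\varphi_{s-1}\cdot\Delta S_s$. Both assertions then follow from $\varphi_{s-1}-\varphi_s\in K_s$, by backward induction and summation by parts respectively.

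### The investor

Wealth is measured in units of a fixed basket $\nu\in\mathbb R^d_+\setminus\{0\}$. The usual choice is cash, $\nu=e_1$. The payoffs available from capital $x>0$ are
$$\mathcal C(x)=\{f\in L^0_+:(f-x)\nu\in\mathcal A\}.$$
For Theorems A and B only, we assume local boundedness.

**(LB)** There are increasing stopping times $\tau_n\le T$ with $P(\tau_n=T)\to1$, and constants $c_n$, such that $|z|\le c_n\,z\cdot\nu$ for all $z\in K^*_{\tau_n}$.

For $\nu=e_1$ this holds if the ask prices $\pi^{1i}$ are locally bounded. If all coordinates of $\nu$ are positive, it always holds.

A *utility* is a strictly concave $C^1$ function $U:(0,\infty)\to\mathbb R$ with $U'(0+)=\infty$ and $U'(\infty)=0$. Put $I=(U')^{-1}$ and $V(y)=\sup_{c>0}(U(c)-cy)$ for $y\geq 0$, so that $V'=-I$. We call $U$ *well posed* if
$$\inf\{EV(yZ_T\cdot\nu): Z\text{ a CPS},\ E[Z_T\cdot\nu]=1\}<\infty\quad\text{for all }y>0 .$$
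This is the standard condition of [KS03]. It holds whenever $U$ is bounded above.

**Definition.** The investor $(U,x,P)$ has a *regular shadow price* if there are a strictly positive $f\in\mathcal C(x)$, a probability $Q\sim P$ and a process $S$ such that:

1. $S_t\in K_t^*$, $S_t\cdot\nu=1$, and $S$ is a $Q$-local martingale;
2. $dQ/dP$ is proportional to $U'(f)$, and $E_Qf=x$;
3. whenever $\varphi$ superhedges $g\nu$ from $x\nu$, with $g\in\mathcal C(x)$, the frictionless wealth $x+\int\varphi\,dS$ is nonnegative and its terminal value is at least $g$.

Such an $S$ is a shadow price in the usual sense. Indeed, every nonnegative wealth process $X=x+\int H\,dS$ is a $Q$-supermartingale [AS], so
$$E[U(X_T)-U(f)]\le E[U'(f)(X_T-f)]\le0. \tag{1}$$
By conditions 2 and 3, a strategy that superhedges $f$ yields exactly $f$ in the frictionless market and is optimal in both markets.

In our results $U(f)$ is integrable, except possibly in the logarithmic case of Theorem B(b). There optimality is meant in the sense of (1).

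### Results

**Theorem A.** *Assume (D) or (C), and (LB).*

*(a) There is a function $\rho:(0,1)\to(0,\infty)$, depending only on the market, $P$ and $\nu$, with the following property. If a utility $U$ is bounded above and*
$$\limsup_{\delta\downarrow0}\frac{U'(\delta)}{\rho(\delta)}>0, \tag{2}$$
*then $(U,x,P)$ has a regular shadow price for every $x>0$.*

*(b) Given a well-posed utility $U_0$, one can choose $\rho$ so that the same conclusion also holds for every utility that satisfies (2) and has $U'\le U_0'$ near $+\infty$.*

In particular, any well-posed utility can be changed on an arbitrarily short interval $(0,\delta)$ so that shadow prices exist for all initial capitals.

**Theorem B.** *Assume (D) or (C), and (LB). Fix $x>0$.*

*(a) If $U$ is well posed and $\varepsilon>0$, there is a probability $P'\sim P$ with $P'\ge(1-\varepsilon)P$ such that $(U,x,P')$ has a regular shadow price.*

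*(b) Let $U$ be bounded above, or let $U=\log$. The probabilities $P'\sim P$ form a Baire space under the total variation distance. Those for which $(U,x,P')$ has a regular shadow price contain a dense $G_\delta$ set.*

Part (b) covers every constant relative risk aversion $\gamma\ge1$.

**Corollary (frictionless markets).** *Consider a locally bounded semimartingale price process that admits an equivalent local martingale measure. Theorems A and B hold with "has a regular shadow price" replaced by: there is an optimal terminal wealth $f$, and $U'(f)$ is proportional to the density of an equivalent local martingale measure $Q$ with $E_Qf=x$.*

A claim $\theta\in\mathcal A$ is *maximal* if no other element of $\mathcal A$ dominates it coordinatewise. It is *properly maximal* if $E[Z_T\cdot\theta]=0$ for some CPS $Z$. In (D) this is equivalent to the original definition, by [JB, Theorem 2.9].

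**Theorem C.** *Assume (D) or (C). Every maximal claim $\theta$ is the almost sure limit of properly maximal claims $\theta_n\in\mathcal A$. If $\theta$ is bounded below, as it always is in (C), one can also arrange that*
$$\theta_n+\tfrac1n\mathbf 1-\theta\in K_T .$$

In that case the approximating claims superhedge $\theta$ at an arbitrarily small extra initial cost.

## 3. Two lemmas

The first lemma puts the superhedging theorems in a common form.

**Lemma 1.** *In (C) let $N=1$. In (D) let $N\ge1$ be any finite random variable. Put $\mathcal Z_N=\{Z\in\mathcal Z:E[N|Z_T|]<\infty\}$. Then $\mathcal Z_N$ contains a CPS. If $X+aN\mathbf 1\in K_T$ for a constant $a$, then*
$$X\in\mathcal A\iff E[Z_T\cdot X]\le0\ \text{ for all }Z\in\mathcal Z_N .$$

*Proof.* If $Z\in\mathcal Z$, $Z'$ is a CPS and $t>0$, then $Z+tZ'$ is a CPS. Hence everything follows from (F1) and (F2), except the implication $\Leftarrow$ in (D).

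Suppose $X\notin\mathcal A$, and let $dP'/dP$ be proportional to $1/(N+|X|)$. Separate $X$ from the closed convex cone $\mathcal A\cap L^1(P')$ by some $\zeta\in L^\infty$. Put $Z_t=E[\zeta\,dP'/dP\mid\mathcal F_t]$. Testing against bounded $\mathcal F_t$-measurable selections of $-K_t$ gives $Z_t\in K_t^*$. Thus $Z\in\mathcal Z_N$ and $E[Z_T\cdot X]>0$. ∎

For $Y\in L^1_+$ and $k\geq0$ write
$$G_Y(k)=E[Y\wedge k].$$
Pointwise comparison of these functions is second-order stochastic dominance. A family of densities may be far from uniformly integrable. Nevertheless, finitely many of its members dominate all the others up to any prescribed error. The proof is a "no bad sequence" argument, as in the theory of well-quasi-orders.

**Lemma 2.** *Let $\mathcal D$ be any set of pairs $(Y,p)\in L^1_+\times\mathbb R_+$ with $EY=1$, and let $\eta>0$. There is a constant $M\ge1$ such that for every $(Y,p)\in\mathcal D$ some $(Y',p')\in\mathcal D$ satisfies*
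$$p'\le p+\eta,\qquad G_{Y'}\ge G_Y-\eta\ \text{ on }[0,\infty),\qquad G_{Y'}(M)\ge1-\eta .$$

*Proof.* Say that $(Y',p')$ *covers* $(Y,p)$ if the first two inequalities hold. It suffices to find a finite subset of $\mathcal D$ whose members cover all of $\mathcal D$, because $G_{Y'}(k)\to1$ as $k\to\infty$ for each $Y'$.

Suppose there is no such subset. Then there is a sequence $(Y_j,p_j)$ in $\mathcal D$ in which no term covers a later term. The functions $G_j=G_{Y_j}$ are nondecreasing, 1-Lipschitz and $[0,1]$-valued. Passing to a subsequence, we may assume that $G_j\to G$ locally uniformly and $p_j\to p\in[0,\infty]$.

Choose $k_0$ with $G(k_0)\ge G(\infty)-\eta/4$. Choose $i$ with $p_i<p+\eta$ and $|G_i-G|\le\eta/4$ on $[0,k_0]$. By monotonicity,
$$G_i\ge G-\eta/2\quad\text{on }[0,\infty).$$

Next choose $k_1$ with $G_i(k_1)\ge1-\eta$. Finally choose $j>i$ with $p_j\ge p_i-\eta$ and $G_j\le G+\eta/2$ on $[0,k_1]$.

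On $[0,k_1]$ we have $G_i\ge G_j-\eta$. On $[k_1,\infty)$ we have $G_i\ge1-\eta\ge G_j-\eta$. So term $i$ covers term $j$, a contradiction. ∎

## 4. Dual attainment

In this section $\mathcal K\subset L^1_+\times\mathbb R_+$ is a norm-closed convex cone. It contains a fixed element $(Y^0,p^0)$ with $Y^0>0$ a.s. and $EY^0=1$. One should think of $Y$ as a state-price density and of $p$ as the value it assigns to an endowment.

For a utility $U$ and $x>0$ define
$$F(Y,p)=EV(Y)+xEY+p,\qquad (Y,p)\in\mathcal K .$$
Since $V(y)\ge U(x/2)-xy/2$, we have
$$F(Y,p)\ge U(x/2)+\tfrac x2EY+p. \tag{3}$$

The next lemma collects standard arguments from convex duality [KS99, KS03].

**Lemma 3.** *(a) If $Y_j\geq0$, $Y_j\to Y$ in probability and $\sup_jEY_j<\infty$, then $EV(Y)\le\liminf_j EV(Y_j)$.*

*(b) Suppose that $EV(\varepsilon Y^0)<\infty$ for all $\varepsilon>0$, and that $(Y,p)$ minimizes $F$ on $\mathcal K$. Then $Y>0$ a.s., and $f=I(Y)$ satisfies $U(f)\in L^1$ and*
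$$E[Y'f]\le xEY'+p'\quad\text{for all }(Y',p')\in\mathcal K,\ \text{ with equality at }(Y,p). \tag{4}$$

*Proof.* (a) Apply Fatou's lemma to $V(Y_j)+cY_j\ge U(c)$ and let $c\downarrow0$.

(b) The minimum is finite, so $V(Y)\in L^1$. Set $I(0)=\infty$ and $\infty\cdot0=0$. As $t\downarrow0$, the nonnegative quotients $(V(Y)-V(Y+tY'))/t$ increase to $I(Y)Y'$. Minimality and monotone convergence give the inequality in (4).

Taking $Y'=Y^0$ shows that $Y>0$. Taking $Y'=Y$ shows that $Yf\in L^1$, so $U(f)=V(Y)+Yf\in L^1$.

Now move from $(Y,p)$ towards $\varepsilon(Y^0,p^0)$. As $t$ decreases from $1$ to $0$, the quotients
$$\frac{V((1-t)Y+t\varepsilon Y^0)-V(Y)}{t}$$
decrease from an integrable random variable to $f(Y-\varepsilon Y^0)$. Minimality gives
$$0\le E[f(Y-\varepsilon Y^0)]+\varepsilon(x+p^0)-xEY-p .$$
Letting $\varepsilon\downarrow0$ yields the equality in (4). ∎

In general $F$ has no minimizer, because a minimizing sequence can lose mass through ever higher spikes. By Lemma 2, up to a small error that mass can be kept below a height that does not depend on the utility. If $I$ decays slowly enough, keeping the mass gains more than the error costs.

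**Theorem 4.** *Let $J:(0,1]\to[0,\infty)$ be nonincreasing and satisfy*
$$\int_0^1J(s)\,P(\varepsilon Y^0<s)\,ds<\infty\quad\text{for all }\varepsilon>0. \tag{5}$$
*There is a function $\rho$, depending only on $\mathcal K$, $Y^0$ and $J$, with the following property. If a utility $U$ satisfies (2) and*
$$\beta:=\int_0^1(I-J)^+ds<\infty,$$
*then for every $x>0$ the functional $F$ attains its minimum on $\mathcal K$, and the conclusions of Lemma 3(b) hold.*

For $J=0$, the condition $\beta<\infty$ says exactly that $U$ is bounded above.

*Proof.* **Step 1: definition of $\rho$.** Given $\delta\in(0,1)$, put $\varepsilon=\delta^2$. Choose $\kappa\in(0,1]$ with
$$P(\varepsilon Y^0<\kappa)\le\varepsilon,\qquad\int_0^\kappa J(s)P(\varepsilon Y^0<s)\,ds\le\varepsilon .$$
Put $\eta=\varepsilon/(1+J(\kappa/2)+2/\kappa)$. Let $M$ be given by Lemma 2 for this $\eta$ and $\mathcal D=\{(Y,p)\in\mathcal K:EY=1\}$. Define
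$$\rho(\delta)=M/\delta .$$

Now let $U$ and $x$ be as in the statement. Since
$$I(\kappa)\le\frac2\kappa\int_{\kappa/2}^\kappa I(s)\,ds\le J(\kappa/2)+\frac{2\beta}\kappa,$$
we have
$$\int_0^\kappa I(s)P(\varepsilon Y^0<s)\,ds\le(1+\beta)\varepsilon,\qquad \eta\,(1+I(\kappa))\le(1+\beta)\varepsilon. \tag{6}$$
Also, for every $t>0$,
$$E\big[(V(tY^0)-V(1))^+\big]=\int_0^1I(s)P(tY^0<s)\,ds, \tag{7}$$
and the right-hand side is finite by (5). So Lemma 3(b) applies as soon as a minimizer exists.

**Step 2: the lost mass.** By (3) and (7), $w=\inf_{\mathcal K}F$ is finite, and a minimizing sequence $(Y_j,p_j)$ is bounded in $L^1\times\mathbb R$. Pass to forward convex combinations [DS, Lemma A1.1] and then to a subsequence. We may thus assume that $Y_j\to Y$ a.s., $EY_j\to y$ and $p_j\to p$. By Lemma 3(a), $V(Y)\in L^1$ and
$$EV(Y)+xy+p\le w. \tag{8}$$

Let $m=y-EY\ge0$. If $m=0$, then $Y_j\to Y$ in $L^1$ by Scheffé's lemma, so $(Y,p)\in\mathcal K$ is a minimizer. We assume $m>0$ and derive a contradiction.

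**Step 3: a competitor that keeps the mass.** By (2) there are a constant $c>0$ and arbitrarily small $\delta$ with $U'(\delta)\ge cM/\delta$. Fix such a $\delta$, small enough that
$$\Lambda:=U'(\delta)\ge\max(yM,1).$$
Let $\varepsilon,\kappa,\eta,M$ be the numbers attached to $\delta$ in Step 1.

For large $j$ the pair $(Y_j,p_j)/EY_j$ lies in $\mathcal D$ and satisfies
$$\frac{p_j}{EY_j}\le \frac py+\eta,\qquad E\Big[\Big(\frac Yy-\frac{Y_j}{EY_j}\Big)^+\Big]\le\eta,$$
the latter by dominated convergence. Apply Lemma 2 to this pair and multiply the result by $y$. We obtain $(Y',p')\in\mathcal K$ with $EY'=y$ and
$$p'\le p+2y\eta,\qquad G_{Y'}\ge G_Y-2y\eta,\qquad G_{Y'}(yM)\ge y-y\eta. \tag{9}$$

Put $W=Y'+\varepsilon Y^0$. Then $V(W)\in L^1$ by (7), and $F(W,p'+\varepsilon p^0)\ge w$. Together with (8) this gives
$$0\le E[V(W)-V(Y)]+\varepsilon(x+p^0)+2y\eta. \tag{10}$$

**Step 4: the competitor is too good.** Let $\mu$ be the measure on $(0,\infty)$ with $\mu((k,\infty))=I(k)$. Then
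$$V(a)-V(b)=\int_a^bI(s)\,ds=\int(b\wedge k-a\wedge k)\,\mu(dk).$$
For fixed $a,b$ the last integrand has constant sign, and $V(W)-V(Y)\in L^1$. Fubini's theorem therefore gives
$$E[V(W)-V(Y)]=\int(G_Y-G_W)\,d\mu .$$

Using (9) and $G_Y(k)\le\min(k,y-m)$, we bound the integrand as follows:
$$
G_Y(k)-G_W(k)\le
\begin{cases}
E[(k-\varepsilon Y^0)^+]=\int_0^kP(\varepsilon Y^0<s)\,ds, & k\le\kappa,\\[2pt]
2y\eta, & \kappa<k\le\Lambda,\\[2pt]
2y\eta-m, & k>\Lambda .
\end{cases}
$$
Since $\mu((\Lambda,\infty))=I(\Lambda)=\delta$, integration yields
$$E[V(W)-V(Y)]\le\int_0^\kappa I(s)P(\varepsilon Y^0<s)\,ds+2y\eta I(\kappa)-m\delta .$$
Combining this with (6), (10) and $\varepsilon=\delta^2$, we get
$$m\delta\le\delta^2\big[x+p^0+(1+\beta)(1+2y)\big].$$
The bracket does not depend on $\delta$, and $\delta$ can be arbitrarily small. This contradicts $m>0$. ∎

## 5. Proof of Theorem A

Let $\mathcal Y$ be the $L^1$-closure of the convex cone $\{Z_T\cdot\nu:Z\in\mathcal Z\}$. By Lemma 1 with $N=1$ and Fatou's lemma,
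$$\mathcal C(x)=\{f\in L^0_+:E[Yf]\le xEY\text{ for all }Y\in\mathcal Y\}. \tag{11}$$
Let $\mathcal H$ be the set of strictly positive probability densities. For $h\in\mathcal H$ write $hP$ for the corresponding measure.

**Lemma 5.** *Assume (LB), and let $h\in\mathcal H$. Suppose that*
$$f\in\mathcal C(x),\qquad f>0,\qquad Y:=hU'(f)\in\mathcal Y,\qquad E[Yf]=xEY. \tag{12}$$
*Then $(U,x,hP)$ has a regular shadow price.*

*Proof.* Take $Z^j\in\mathcal Z$ with $Z^j_T\cdot\nu\to Y$ in $L^1$. For each $n$, the sequence $Z^j_{\tau_n}\cdot\nu$ converges in $L^1$. By (LB), $(Z^j_{\tau_n})_j$ is uniformly integrable.

By the Dunford–Pettis theorem, a diagonal argument and Mazur's lemma, we may pass to forward convex combinations such that $Z^j_{\tau_n}$ converges in $L^1$ for every $n$. Doob's inequality and $P(\tau_n=T)\to1$ show that $Z^j$ converges uniformly in probability to a local martingale $Z$. It satisfies
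$$Z_t\in K_t^*,\qquad Z_t\cdot\nu=E[Y\mid\mathcal F_t]>0 .$$

Put $S=Z/(Z\cdot\nu)$ and $dQ/dP=Y/EY$. Conditions 1 and 2 of the definition then hold for the investor $(U,x,hP)$.

Let $\varphi$ superhedge $g\nu$ from $x\nu$, where $g\in\mathcal C(x)$. By (F3), $Z^j_t\cdot\varphi_t\ge0$ for all $j$, so $S_t\cdot\varphi_t\ge0$. Again by (F3),
$$x+\int_0^t\varphi\,dS\ge S_t\cdot\varphi_t\ge0 .$$
Finally, $S_T\cdot\varphi_T\ge S_T\cdot g\nu=g$. This is condition 3. ∎

*Proof of Theorem A.* We apply Theorem 4 to $\mathcal K=\mathcal Y\times\{0\}$. By (11), conclusion (4) is exactly (12) with $h=1$, so Lemma 5 finishes the proof. It remains to choose $Y^0$ and $J$.

For (a), take $J=0$ and $Y^0=Z_T\cdot\nu$ for any CPS with $E[Z_T\cdot\nu]=1$.

For (b), let $V_0$ and $I_0$ be associated with $U_0$. By well-posedness there are strictly positive $Y_n\in\mathcal Y$ with $EY_n=1$ and $EV_0(4^{-n}Y_n)<\infty$. Put $Y^0=\sum_{n\ge1}2^{-n}Y_n\in\mathcal Y$. Then $EV_0(tY^0)<\infty$ for all $t>0$. By identity (7), $J=I_0$ satisfies (5). If $U'\le U_0'$ on $[c,\infty)$, then $I\le\max(c,I_0)$, so $\beta\le c$. ∎

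## 6. Proof of Theorem B

### Part (a)

Choose $Y^0$ and $\rho$ as in the proof of Theorem A(b), with $U_0=U$. Fix $0<\delta<\min(1,x/2)$. Take a continuous nonincreasing $\psi:(0,\infty)\to[0,\infty)$ that vanishes on $[\delta,\infty)$ and satisfies $\psi(\delta/n)\ge\rho(\delta/n)$ for all $n\ge2$. Define
$$\tilde U(c)=U(c)-\int_c^\infty\psi(s)\,ds .$$
This is a utility satisfying (2), with $\tilde U\le U$ and $\tilde U=U$ on $[\delta,\infty)$.

Theorem 4 gives a dual minimizer $Y=\tilde U'(f)\in\mathcal Y$, where $f\in\mathcal C(x)$ and $E[Yf]=xEY$. The conjugate of $\tilde U$ is at most $V$. So (3) and minimality give
$$U(x/2)+\tfrac x2EY\le EV(Y^0)+x .$$
Hence $EY\le C$, with $C$ independent of $\delta$.

Put $h_0=\tilde U'(f)/U'(f)$. Then $h_0\ge1$, with equality on $\{f\ge\delta\}$, and $h_0\le Y/U'(\delta)$ on $\{f<\delta\}$. Therefore
$$1\le Eh_0\le1+C/U'(\delta).$$
The density $h=h_0/Eh_0$ satisfies (12), and $h\ge1-\varepsilon$ when $\delta$ is small. Lemma 5 gives the shadow price.

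It remains to check that $hU(f)$ is integrable. On $\{f\ge\delta\}$ it is a constant multiple of $\tilde U(f)\in L^1$. On $\{f<\delta\}$ it lies between the integrable variables $hU(x)+hU'(f)(f-x)$ and $hU(\delta)$. ∎

### Part (b)

Give $\mathcal H$ the $L^1$ metric. The map $h\mapsto P(h>0)$ is lower semicontinuous, so $\mathcal H$ is a $G_\delta$ subset of the complete space of all densities. Hence $\mathcal H$ is a Baire space.

Let $\mathcal G$ be the set of $h\in\mathcal H$ for which (12) holds for some $f$. By Lemma 5 it suffices to show that $\mathcal G$ is a dense $G_\delta$.

**Density.** The market assumptions are unchanged when $P$ is replaced by $hP$, and the cone $\mathcal Y$ becomes $\mathcal Y/h$. The proof of (a) therefore shows that $h\in\overline{\mathcal G}$ whenever $U$ is well posed under $hP$.

Fix a CPS $Z$ with $E[Z_T\cdot\nu]=1$. If $h/(Z_T\cdot\nu)$ is bounded, then $V(yZ_T\cdot\nu/h)$ is bounded above for each $y>0$, so $U$ is well posed under $hP$. Such $h$ are dense in $\mathcal H$, by truncation.

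**The $G_\delta$ property when $U$ is bounded above.** Normalize $U(\infty)=0$. For $Y\in\mathcal Y$ and $0<\gamma\le1$ put
$$F_h(Y)=E[hV(Y/h)]+xEY,\qquad L_h(\gamma)=\{Y\in\mathcal Y:F_h(Y)\le\inf F_h+\gamma\}.$$
This is the functional of Section 4 under the measure $hP$, so Lemma 3 applies to it. By (3) and $F_h(0)=0$, all the sets $L_h(\gamma)$ lie in
$$B=\{Y\in\mathcal Y:EY\le R\},\qquad R=2(1-U(x/2))/x .$$
We claim that
$$h\in\mathcal G\iff \operatorname{diam}_{L^1}L_h(\gamma)\to0\ \text{ as }\gamma\downarrow0. \tag{13}$$

If the diameters tend to zero, a minimizing sequence converges in $L^1$. Its limit is a minimizer by Lemma 3(a), and Lemma 3(b) gives (12).

Conversely, suppose that (12) holds. For $Y'\in\mathcal Y$ put
$$D(Y')=hV(Y'/h)-hV(Y/h)+f\,(Y'-Y).$$
For each $\omega$ this is a strictly convex function of $Y'(\omega)$, with minimum $0$ at $Y(\omega)$. By (11) and (12),
$$F_h(Y')-F_h(Y)=ED(Y')+xEY'-E[fY']\ge ED(Y').$$
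Thus $Y$ is a minimizer, and every minimizing sequence $Y_j$ converges to $Y$ in probability. Lemma 3(a) and $F_h(Y_j)\to F_h(Y)$ give $\limsup EY_j\le EY$. So $Y_j\to Y$ in $L^1$, which proves (13).

Next we show that $F_h$ depends continuously on $h$, uniformly on $B$. We have
$$hV(y/h)=\sup_{c>0}\,(hU(c)-cy).$$
Restricting the supremum to $c\ge\delta$ lowers it by at most $\delta y$. The restricted supremum is $|U(\delta)|$-Lipschitz in $h$. Hence
$$\sup_B|F_h-F_{h'}|\le\delta R+|U(\delta)|\,\|h-h'\|_1\quad\text{for every }\delta>0 .$$

For $h'$ close to $h$, the left-hand side is therefore at most $\gamma/3$, and then $L_{h'}(\gamma/3)\subset L_h(\gamma)$. So the sets
$$O_n=\{h\in\mathcal H:\operatorname{diam}L_h(\gamma)<1/n\text{ for some }\gamma\}$$
are open. By (13), $\mathcal G=\bigcap_nO_n$.

**The $G_\delta$ property when $U=\log$.** By scaling, take $x=1$. By (11), the set $\mathcal C(1)$ is convex, closed and bounded in probability, and it contains $1$. So for each $h\in\mathcal H$ there is a unique strictly positive $f_h\in\mathcal C(1)$ with $E[hg/f_h]\le1$ for all $g\in\mathcal C(1)$ [K10, Theorem 1.1]. In particular $E[h/f_h]\le1$. We claim that
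$$\mathcal G=\{h\in\mathcal H:E[h/f_h]=1\}.$$

If (12) holds, then $EY=E[Yf]=1$, and (11) shows that $f=f_h$.

Conversely, suppose $E[h/f_h]=1$. Let $\xi\in L^\infty$ satisfy $E[Y\xi]\le0$ for all $Y\in\mathcal Y$. Then $1+t\xi\in\mathcal C(1)$ for small $t>0$, so $E[\xi h/f_h]\le0$. By the Hahn–Banach theorem $h/f_h\in\mathcal Y$, and (12) holds. This proves the claim.

Now let $h_n\to h$ in $\mathcal H$ and put $r_n=f_{h_n}/f_h$. From $E[hr_n]\le1$ and $E[h_n/r_n]\le1$ we get
$$E\big[(h\wedge h_n)(r_n+r_n^{-1}-2)\big]\le\|h-h_n\|_1\to0 .$$
So $r_n\to1$ in probability. By Fatou's lemma, $h\mapsto E[h/f_h]$ is lower semicontinuous. Hence $\mathcal G=\bigcap_n\{h:E[h/f_h]>1-1/n\}$ is a $G_\delta$. ∎

*Proof of the Corollary.* Let $\mathcal Y$ be the cone generated by the densities of absolutely continuous local martingale measures. It is closed in $L^1$ by local boundedness. Let $\mathcal C(x)$ be the set of nonnegative claims dominated by a nonnegative wealth process starting from $x$. The superhedging theorem of [DS] gives (11).

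The derivations of (12) above use only (11) and the fact that $\mathcal Y$ is a closed convex cone with a strictly positive element. They therefore apply with equivalent local martingale measures in place of consistent price systems. Here (12) is exactly the stated conclusion. ∎

## 7. Proof of Theorem C

As in [K15], we approximate a maximal element by utility maximizers. Theorem 4 ensures that their marginal utilities come from price systems.

Let $\theta$ be maximal. We choose a weight $N$, a constant $a\ge1$ and a random vector $b$ as follows.

- If $\theta$ is bounded below, take $N=1$, choose $a$ with $\theta+a\mathbf 1\in K_T$, and put $b=\theta+(a+1)\mathbf 1$.
- Otherwise we are in (D). Take $N=1+|\theta|$, $a=1$ and $b=N\mathbf 1$.

In both cases every $Z\in\mathcal Z_N$ satisfies
$$N|Z_T|\le Z_T\cdot b,\qquad|Z_T\cdot\theta|\le a\,Z_T\cdot b. \tag{14}$$
By Lemma 1, $E[Z_T\cdot\theta]\le0$ and $Z_T\cdot b\in L^1$. Thus
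$$\mathcal K=\{(Z_T\cdot b,\,-E[Z_T\cdot\theta]):Z\in\mathcal Z_N\}$$
is a convex cone in $L^1_+\times\mathbb R_+$. Since $\mathcal Z_N$ contains a CPS, $\mathcal K$ has an element with strictly positive first component.

**The cone $\mathcal K$ is closed.** Suppose that $Z^j_T\cdot b\to Y$ in $L^1$ and $-E[Z^j_T\cdot\theta]\to p$. By (14), $(NZ^j_T)_j$ is uniformly integrable. After passing to forward convex combinations, $NZ^j_T\to NZ_T$ in $L^1$ and a.s., for some $Z\in\mathcal Z_N$. Then $Z_T\cdot b=Y$. By (14) again, $(Z^j_T\cdot\theta)_j$ is uniformly integrable, so $p=-E[Z_T\cdot\theta]$.

**The approximating claims.** Apply Theorem 4 with $J=0$, any utility that is bounded above and satisfies (2), and $x=\varepsilon\in(0,1)$. We obtain $f_\varepsilon>0$ such that
$$E[f_\varepsilon\, Z_T\cdot b]\le\varepsilon E[Z_T\cdot b]-E[Z_T\cdot\theta]\quad\text{for all }Z\in\mathcal Z_N. \tag{15}$$
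Equality holds for some $Z^\varepsilon\in\mathcal Z_N$ with $Z^\varepsilon_T\cdot b>0$ a.s. In particular $Z^\varepsilon$ is a CPS. Put
$$\theta^\varepsilon=\frac{\theta+(f_\varepsilon-\varepsilon)b}{1-\varepsilon}.$$

If $\theta$ is bounded below, then
$$\theta^\varepsilon+\frac{\varepsilon(a+1)}{1-\varepsilon}\mathbf 1-\theta=\frac{f_\varepsilon}{1-\varepsilon}\,b\in K_T. \tag{16}$$
In the other case, $(1-\varepsilon)\theta^\varepsilon\ge-2N\mathbf 1$ coordinatewise. So Lemma 1 applies in both cases, and (15) gives $\theta^\varepsilon\in\mathcal A$. Since $E[Z_T^\varepsilon\cdot\theta^\varepsilon]=0$, the claim $\theta^\varepsilon$ is properly maximal.

**Convergence.** Let $\varepsilon_n\to0$. Along a subsequence, $f_{\varepsilon_n}\wedge1$ converges in $\sigma(L^\infty,L^1)$ to some $g\ge0$. By (14) and (15),
$$E[Z_T\cdot(\theta+g\mathbf 1)]\le E[Z_T\cdot\theta]+E[g\,Z_T\cdot b]\le0\quad\text{for all }Z\in\mathcal Z_N .$$
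Lemma 1 gives $\theta+g\mathbf 1\in\mathcal A$, and maximality forces $g=0$.

It follows that $E[f_\varepsilon\wedge1]\to0$, so $\theta^\varepsilon\to\theta$ in probability as $\varepsilon\downarrow0$. A sufficiently fast sequence $\varepsilon_n\downarrow0$ gives almost sure convergence. The last assertion of the theorem follows from (16). ∎

## 8. Sharpness

The following example is a bounded variant of the construction in [BCKM]; see also [CMS].

**Proposition 6.** *For every utility $U$ there is a two-period market of type (D), with cash and one stock with bounded prices, that has the following property. If $\frac12\le dP'/dP\le2$, then $(U,1,P')$ has no shadow price, regular or not.*

*Proof.* At time $0$ the stock trades at $2$, with no spread. At time $1$ an integer $k\ge2$ is revealed, each value having positive probability. The bid is then $1$ and the ask is $3$. At time $2$ there is no spread. The price is $1+1/k$ with conditional probability $q_k\in(0,1)$, and $4$ otherwise. Choose $q_k$ so small that
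$$(1-q_k)U'(3)>8q_kU'(1/k).$$

The choice $S_1=2$ gives a strictly consistent price system, so $\mathcal A$ is closed and free of arbitrage [S, Theorems 1.7 and 2.1]. Under $P'$ the conditional odds change by a factor of at most $4$. The new conditional probabilities $q_k'$ therefore satisfy
$$(1-q_k')U'(3)>2q_k'U'(1/k). \tag{17}$$

Suppose that $S$ lies in the spread and that one strategy is optimal in both markets, with the same payoff. Let $\alpha$ be the number of shares it buys at time $0$. Any trade at time $1$ loses money if the price ends at $1+1/k$. So solvency requires $1-\alpha(1-1/k)\ge0$ for all $k$, which gives $\alpha\le1$.

The optimal utility is finite, because solvency bounds all positions. Hence the frictionless market admits no sure profit. It follows that $S_1>1$ in every state, and that $S_1<3$ in some state $k$.

In that state any trade at time $1$ is strictly cheaper at $S_1$ than at the bid or ask. The two payoffs agree, so the strategy does not trade there. Its payoff in that state is thus $1+2\alpha\le3$ after a rise, and $1-\alpha(1-1/k)\ge1/k$ after a fall. By (17), buying a little more stock at the ask price strictly increases expected utility. This contradicts optimality. ∎

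Consequently, no single function $\rho$ works for all markets in Theorem A. Also, total variation cannot be replaced by uniform convergence of densities in Theorem B.

Finally, (LB) cannot be dropped from Theorem A. The counterexample in [BCKM, §2] has unbounded ask prices. Its argument uses only that the investor accepts a small amount of a favourable bounded bet, so it applies to every utility.
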